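\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Cdb}{{\mathbb C}}
\newcommand{\Rdb}{{\mathbb R}}
\newcommand{\Zdb}{{\mathbb Z}}
\newcommand{\Tdb}{{\mathbb T}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\ct}{{\rm ct}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Equivariant and ordinary injective envelopes]{When the $G$-injective envelope is the injective envelope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher, Cecco and Kalantar proved that $I_G(X)=I(X)$ for a real or complex operator space $X$ acted on by a finite group $G$. For an arbitrary discrete group we determine exactly which separable $G$-operator spaces satisfy this equality. For a separable simple unital $C^*$-algebra it holds if and only if $G$ is amenable and has finite image in the outer automorphism group. We also find all the discrete groups, and all the topological groups, for which it always holds, and prove sharp versions relative to a subgroup.
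\end{abstract}

\maketitle

\section{Introduction}

Hamana introduced the $G$-injective envelope $I_G(X)$ in \cite{Ham,Ham2}, and since \cite{KK} it has been a standard tool for group $C^*$-algebras and crossed products. Blecher, Cecco and Kalantar \cite{BCK} developed the real case (see also \cite{Cec}). They showed that $I_G$ commutes with complexification for every discrete group. For {\em finite} $G$ they showed that injectivity and $G$-injectivity are the same, and that
\begin{equation}\label{eq}
I_G(X)=I(X)
\end{equation}
for every real or complex $G$-operator space $X$ \cite[Theorems 4.15 and 4.16]{BCK}. They indicate an extension to compact groups, and single out these results as the ones that appear hard to take further. Here we find the exact range of validity of (\ref{eq}), both in the group and, for separable spaces, in the action.

Section \ref{groups} concerns the group. For a subgroup $H$ of a discrete group $G$ we show that $I_G(X)=I_H(X)$ for all $X$ if and only if $H$ has finite index. A topological group satisfies the continuous form of (\ref{eq}) for all $X$ if and only if it is precompact. For locally compact $G$, if $G/H$ has an invariant measure, the relative statement holds if and only if this measure is finite (Theorem \ref{grp}).

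Section \ref{tools} contains two lemmas on injective $C^*$-algebras. In Section \ref{sep} we prove our main result, Theorem \ref{main}, which gives a necessary and sufficient condition for (\ref{eq}) when $G$ is any discrete group and $X$ is separable. Roughly, the action on the center of the injective envelope must have local cross sections, and the stabilizers must be amenable and act by inner automorphisms up to finite index. In Section \ref{cons} we specialize to simple and to commutative algebras. For instance, (\ref{eq}) fails for every outer action of an infinite group, even $\Zdb$, on a separable simple unital $C^*$-algebra.

Hamana proved that $I_G(\Cdb)=\Cdb$ exactly when $G$ is amenable. He also proved that an injective system $B$ is $G$-injective exactly when there is an equivariant expectation $\ell^\infty(G,B)\to B$ \cite[Remarks 3.8 and 2.3]{Ham}; see \cite{DR} for quantum groups. Our problem is to decide when such an expectation exists. The closest earlier result that we know is commutative: Kechris and Miller \cite{KM} proved that a countable Borel equivalence relation with a Baire measurable assignment of means to its classes is generically smooth. Relatedly, Sait\^o and Wright note in \cite{SW2} that work of Hjorth and Kechris yields a hyperfinite monotone complete factor which is not injective. The hard direction of Theorem \ref{main} is a noncommutative counterpart of the Kechris--Miller theorem. It applies also when the center is trivial, so that there is no equivalence relation to work with, and its proof does not use their result.

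We assume the theory of injective envelopes in \cite[Chapter 4]{BLM}. Operator spaces are complete, and are real or complex unless we specify. A {\em $G$-operator space} carries an action by surjective linear complete isometries, which are unital in the case of a $G$-operator system. A {\em $G$-morphism} is an equivariant complete contraction. An extension $X\subset Y$ is {\em $G$-essential} if every $G$-morphism on $Y$ which is completely isometric on $X$ is completely isometric. It is {\em $G$-rigid} if the identity is the only $G$-morphism $Y\to Y$ fixing $X$. The envelope $I_G(X)$, which we always form with $G$ regarded as discrete, is the unique $G$-injective extension with either, and hence both, of these properties. If $X$ is a $G$-operator system then $I_G(X)$ is a unital $G$-$C^*$-algebra, and is also the envelope among $G$-operator systems.

If $X\subset Z$ with $Z$ injective, then $j(x)(t)=t^{-1}x$ embeds $X$ equivariantly in $\ell^\infty(G,Z)$ with the translation action. The latter space is $H$-injective for every subgroup $H$, and hence so is every $G$-injective space. For these facts see \cite{Ham,Ham2} and \cite[Section 4]{BCK}. For real $X$ we use \cite[Theorem 4.10]{BCK}, namely
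\begin{equation}\label{cx}
I_G(X)_c=I_G(X_c).
\end{equation}
By rigidity the action on $X$ extends uniquely to $I(X)$. By essentiality a $G$-morphism $I(X)\to I_G(X)$ fixing $X$ is completely isometric, so we regard $I(X)\subset I_G(X)$. Then (\ref{eq}) holds if and only if $I(X)$ is $G$-injective. We write $e$ for the identity of $G$, and use the same symbol for a map and its matrix amplifications.

\section{The groups for which the envelopes agree}\label{groups}

In this section $G$ is a topological group and $H$ is a subgroup. We write $Y^{\ct}$ for the set of elements of a $G$-operator space $Y$ whose orbit map is norm continuous, and call $Y$ {\em continuous} if $Y=Y^{\ct}$. If $X$ is continuous then $I_G(X)^{\ct}$ is its injective envelope among continuous $G$-operator spaces. Indeed it is injective there because $G$-morphisms preserve continuous elements. It is $G$-essential and $G$-rigid because $G$-morphisms from it into $G$-injective spaces extend to $I_G(X)$. By (\ref{cx}) this envelope too commutes with complexification.

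\begin{lemma}\label{ess}
Let $X$ be continuous and let $Y=I_G(X)^{\ct}$. Then $Y$ is an $H$-essential extension of $X$ if and only if there is a completely isometric $H$-morphism $Y\to I_H(X)$ fixing $X$. For discrete $G$ this says that $I_G(X)=I_H(X)$. For trivial $H$ it says that $I_G(X)^{\ct}=I(X)^{\ct}$.
\end{lemma}

\begin{proof}
The first assertion holds since $I_H(X)$ is $H$-injective and $H$-essential, and the second since $I_G(X)$ is $H$-injective. Suppose that $Y$ is essential, and let $P:Y\to I(X)$ be a complete contraction fixing $X$. Then $P$ is completely isometric. If $u$ is another such map then $uP^{-1}$ extends to a complete contraction on $I(X)$, so $u=P$ by rigidity. Taking $u=gPg^{-1}$ shows that $P$ is equivariant. Thus $P$ extends to a $G$-morphism on $I_G(X)$, which must be the identity. Hence $Y\subset I(X)$, so $Y=I(X)^{\ct}$. The converse follows from the first assertion.
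\end{proof}

The next result extends the averaging argument of \cite{BCK}. The measures in it need not be invariant.

\begin{proposition}\label{avg}
Suppose that for each neighborhood $U$ of $e$ there is a finitely additive probability measure $\mu$ on all subsets of $G/H$ with $\inf_{g}\mu(gUH)>0$. Then every continuous $G$-essential extension $X\subset Y$ is $H$-essential.
\end{proposition}

\begin{proof}
Let $u:Y\to W$ be an $H$-morphism which is completely isometric on $X$, and suppose that $\|u(y)\|<\|y\|-\epsilon$ for some $y\in M_n(Y)$ and $\epsilon>0$. Choose $U$ so that $\|u(g^{-1}y)\|<\|y\|-\epsilon$ for $g\in U$, and hence for $g\in UH$. Take $\mu$ as in the statement, with infimum $c>0$.

Let $X\subset B(\cH)$ and $N=\ell^\infty(G,B(\cH))$. There is an $H$-morphism $w:W\to N$ with $wu=j$ on $X$. The weak* integral
$$\Pi(v)=\int_{G/H} g\,wu(g^{-1}v)\,d\mu(gH),\qquad v\in Y,$$
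defines a complete contraction extending $j$. So $v\mapsto(\Pi(t^{-1}v))_{t\in G}$ is a $G$-morphism into $\ell^\infty(G,N)$, with the translation action. It is completely isometric on $X$, and therefore on $Y$. But for every $t$,
$$\|\Pi(t^{-1}y)\|\le\int_{G/H}\|u((tg)^{-1}y)\|\,d\mu(gH)\le\|y\|-c\epsilon ,$$
which is a contradiction.
\end{proof}

\begin{proposition}\label{ctr}
Suppose that $e$ has a neighborhood $U$ with the following property. For each finite $F\subset G$ containing $e$, and each $\epsilon>0$, there are $g_1,\dots,g_m\in G$ and $\theta_i\ge0$ with sum $1$ such that
\begin{equation}\label{spread}
\text{the sets } g_iFU \text{ are disjoint, and }\ \sum_i\theta_i\,\chi_{g_iFUH}\le\epsilon .
\end{equation}
Then over either field there is a continuous commutative unital $G$-$C^*$-algebra $A$ such that $I_G(A)^{\ct}$ is not an $H$-essential extension of $A$. It is separable if $G$ is.
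\end{proposition}

\begin{proof}
Choose a continuous left invariant pseudometric $d$ on $G$ whose open unit ball about $e$ lies in $U$. Let $\Lambda$ be the set of $1$-Lipschitz functions $G\to[0,1]$, with the left translation action. Let $\cF$ be the $G$-set of all subsets $x\subset\Lambda$ such that
\begin{itemize}
\item[(a)] for some finite $F\subset G$, whether $s\in\Lambda$ lies in $x$ is determined by $s_{|F}$;
\item[(b)] for each $t\in G$, some $s\in x$ vanishes on $tH$.
\end{itemize}
For finitely supported $\varphi:G\to\Rdb$ define $\hat\varphi\in\ell^\infty(\cF)$ by $\hat\varphi(x)=\sup_{s\in x}\sum_t\varphi(t)s(t)$. Let $A$ be the complex unital $C^*$-algebra generated by these functions. It is $G$-invariant, and it is continuous since $\|g\hat\varphi-\hat\varphi\|\le\sum_t|\varphi(t)|\,d(gt,t)$. Rational $\varphi$ supported in a dense subset of $G$ suffice to generate $A$.

Embed $A$ in the bounded functions on $\{(x,s):s\in x\in\cF\}$, and extend $A\subset I_G(A)$ to a $G$-morphism on that algebra. This map is unital, hence positive. Let $y_t\in I_G(A)$ be the image of the function $(x,s)\mapsto s(t)$. Then $y_t\ge0$, $gy_t=y_{gt}$, $\|y_t-y_e\|\le d(t,e)$, and
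\begin{equation}\label{dom}
\sum_t\varphi(t)y_t\le\hat\varphi .
\end{equation}
In particular $y_e\in I_G(A)^{\ct}$. To see that $y_e\ne0$, apply (\ref{spread}) with $F=\{e\}$ and $\epsilon=\frac12$. Then $x_0=\{s:\sum_is(g_i)\ge1\}$ lies in $\cF$, since it contains $\min(1,d(\cdot,tH))$ for each $t$. For $\varphi=-\sum_i\delta_{g_i}$ we have $\hat\varphi(x_0)\le-1$. So by (\ref{dom}) the $y_t$ are not all zero.

Claim: if $E\subset H$ is finite, $a\in A_{\rm sa}$, and $a\le\sum_{h\in E}y_h$, then $a\le0$.

Approximating from below, we may suppose that $a$ is a real polynomial in finitely many $\hat\varphi$. Fix $x\in\cF$ and $\epsilon>0$. Choose a finite set $F$ which satisfies (a) for $x$ and contains $E$, $e$, and the supports of these $\varphi$. Then $a(x)$ depends only on the set of restrictions $x_{|F}$. Take $g_i,\theta_i$ as in (\ref{spread}), noting that each $\theta_i\le\epsilon$, and put
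$$x'=\Big\{s\in\bigcap_ig_ix\ :\ \sum_i\theta_i\sum_{h\in E}s(g_ih)\le\epsilon|E|\Big\}.$$
Given any $s_i\in g_ix$, define
$$s(r)=\max\Big(0,\ \max_{i,\,f\in F}\big(s_i(g_if)-d(r,g_if)\big)\Big).$$
The sets $g_iF$ are at mutual distance at least $1$. So $s$ agrees with $s_i$ on $g_iF$, and $s\in\bigcap_ig_ix$. We use this twice.

First, given $t$, let $s_i$ vanish on $tH$ if $t\in g_iFUH$, and on $g_iH$ otherwise. In the second case $d(g_iF,tH)\ge1$. Thus $s$ vanishes on $tH$, and $s\in x'$ by (\ref{spread}). So $x'\in\cF$. Second, let one $s_i$ be arbitrary, and let every other $s_k$ vanish on $g_kH$. Again $s\in x'$, so $(g_i^{-1}x')_{|F}=x_{|F}$ and $(g_ia)(x')=a(x)$.

By (\ref{dom}) we have $\sum_i\theta_i\,g_ia\le\hat\psi$, where $\psi=\sum_i\sum_{h\in E}\theta_i\delta_{g_ih}$. Evaluating at $x'$ gives $a(x)\le\epsilon|E|$, and the Claim follows.

By the Claim, $a+\sum_{h\in H}c_hy_h\mapsto a$ (finite sums) is a well defined unital positive map. Its range is commutative, so it is completely positive. It is $H$-equivariant, so it extends to an $H$-morphism $I_G(A)^{\ct}\to I_H(A)$ which fixes $A$ and annihilates $y_e$. This proves the complex case. By Lemma \ref{ess} and (\ref{cx}), $A_{\rm sa}$ is a real example.
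\end{proof}

Recall that $G$ is {\em precompact} if it is covered by finitely many left translates of each neighborhood of $e$.

\begin{theorem}\label{grp}
The following hold over either field.
\begin{itemize}
\item[(1)] Let $G$ be discrete. Then $I_G(X)=I_H(X)$ for every $G$-operator space $X$ if and only if $[G:H]<\infty$. Every injective $G$-operator space is $G$-injective if and only if $G$ is finite.
\item[(2)] Let $G$ be any topological group. Then $I_G(X)^{\ct}=I(X)^{\ct}$ for every continuous $X$ if and only if $G$ is precompact.
\item[(3)] Let $G$ be locally compact and $H$ closed, and suppose that $G/H$ has a nonzero invariant Radon measure $\nu$. Then $I_G(X)^{\ct}$ is an $H$-essential extension of $X$ for every continuous $X$ if and only if $\nu$ is finite.
\end{itemize}
\end{theorem}

\begin{proof}
(3)\ If $\nu$ is finite, normalize it, extend it finitely additively to all subsets, and apply Proposition \ref{avg}.

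Suppose that $\nu$ is infinite. We first show that for $\varphi\in C_c(G/H)$ the uniformly closed convex hull $Q$ of $G\varphi$ contains $0$. There is no nonzero invariant vector in $L^2(\nu)$. By considering the element of least norm in the $L^2$-closed convex hull, we get convex combinations $\xi_n$ of translates of $\varphi$ with $\|\xi_n\|_2\to0$. Fix $\kappa\in C_c(G)_+$ with integral $1$. Then $\kappa*\xi_n\in Q$. By Weil's formula, for each $v\in G/H$ the functional $\xi\mapsto(\kappa*\xi)(v)$ is integration against a function in $C_c(G/H)$. So $\kappa*\xi_n\to0$ pointwise and boundedly, hence weakly in $C_0(G/H)$. Thus $0\in Q$.

Now let $U$ be a compact neighborhood of $e$, let $F$ and $\epsilon$ be given, and put $L=FU(FU)^{-1}$. By the last paragraph there is a convex combination with $\sum_k\theta'_k\,\chi_{t_kLFUH}\le\epsilon$. Let $(g_i)$ be a maximal subfamily of $(t_k)$ for which the sets $g_iFU$ are disjoint. For each $k$ choose $i(k)$ with $g_{i(k)}\in t_kL$. Then (\ref{spread}) holds with $\theta_i=\sum_{i(k)=i}\theta'_k$, and Proposition \ref{ctr} applies.

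(1)\ The first assertion is (3) for counting measure, together with Lemma \ref{ess}. So if $G$ is infinite then some $I(X)$ is not $G$-injective. The remaining implication is \cite[Theorem 4.15]{BCK}.

(2)\ We again use Lemma \ref{ess}. If $G$ is precompact and $U$ is given, write $G=FU^{-1}$ with $F$ finite. Every $gU$ meets $F$, so normalized counting measure on $F$ will do in Proposition \ref{avg}.

Otherwise there is a neighborhood $U$ such that, with $W=UU^{-1}$, no finite set $F$ has $G=FWW^{-1}$. Then $G$ is not a finite union of sets $aWb$. This is a lemma of Solecki and Uspenskij \cite{Sol,Usp}, and we recall an argument. Suppose that $G=F(Wb_1\cup\dots\cup Wb_n)$ with $F$ finite and $n$ minimal, and take $g\notin FWW^{-1}$. Then $gWb_1$ misses $FWb_1$. So $Wb_1\subset g^{-1}F(Wb_2\cup\dots\cup Wb_n)$, contradicting minimality.

Thus, given a finite set $F$, we may successively choose $g_i\notin\bigcup_{k<i}g_kFWF^{-1}$. Then (\ref{spread}) holds with $\theta_i=1/m$ for $m\ge1/\epsilon$.
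\end{proof}

{\bf Remarks.} 1)\ Continuous parts are needed in (2) even for compact groups. The algebra $C(\Tdb)=\ell^\infty(\Tdb)^{\ct}$ is injective among continuous $\Tdb$-operator spaces, but is not an injective operator space.

\smallskip

2)\ The other assertions of \cite[Theorem 4.16]{BCK} identify the ternary and $C^*$-envelopes with their $G$-versions. These hold for every discrete group, since those envelopes are generated by $X$, and the action extends to the ordinary ones. Indeed the two universal properties (see \cite[Corollary 4.11]{BCK}) then give mutually inverse maps.

\section{Two lemmas on injective $C^*$-algebras}\label{tools}

From now on $G$ is discrete. Let $B$ be a complex injective $C^*$-algebra. Then $B$ and $M_n(B)$ are $AW^*$-algebras, and we use the following standard facts \cite{Ber}. There are spectral projections and polar decompositions. Projections whose central supports are not orthogonal have equivalent nonzero subprojections. Partial isometries with orthogonal initial and orthogonal final projections can be added. Finally, $B=\prod_iz_iB$ for any orthogonal central projections $z_i$ with supremum $1$.

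The center of $B$ is $C(\Omega)$ with $\Omega$ extremally disconnected. We identify central projections with clopen subsets of $\Omega$, and write $c(b)$ for the central support of $b$.

By a {\em test} we mean a map $T(y)=\sum_{l=1}^nv_l^*yv_l$, with $v_l\in B$, such that $T(1)$ is a nonzero projection. The next lemma is our only use of separability.

\begin{lemma}\label{tests}
Let $B=I(\cS)$ for a separable complex operator system $\cS$. There is a countable set of tests such that whenever $y\in B_+$ and $0<t<\|y\|$, one of them satisfies $T(y)\ge t\,T(1)$.
\end{lemma}

\begin{proof}
Represent $A=C^*(\cS)\subset B$ faithfully and unitally on $\cK$. We first find $n$ and $a\in M_n(A)_{\rm sa}$ with
\begin{equation}\label{low}
a\le I_n\otimes y\quad\text{and}\quad a\not\le t1 .
\end{equation}
Let ${\mathcal E}$ be the set of UCP maps $B\to B(\cK)$ extending the representation. Each is isometric, by essentiality. So $\{\Pi(y):\Pi\in{\mathcal E}\}$ is a convex set, compact in the weak operator topology, which misses $\{h=h^*:h\le t1\}$. A separating functional is bounded above on the latter set, so is positive. Hence there is a unit vector $\xi=(\xi_l)\in\cK^n$ with
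$$\sum_l\langle\Pi(y)\xi_l,\xi_l\rangle>t,\qquad\Pi\in{\mathcal E}.$$
Let $\phi$ be the vector state of $\xi$ on $M_n(A)$. By the Hahn--Banach theorem it extends to a state $\psi$ of $M_n(B)$ with
$$\psi(I_n\otimes y)=\sup\{\phi(a):a\in M_n(A)_{\rm sa},\ a\le I_n\otimes y\}.$$
The GNS representation of $\psi$ is the amplification of a representation $\pi$ of $B$, with cyclic vector $(\eta_l)$ say. The rule $\sum a_l\xi_l\mapsto\sum\pi(a_l)\eta_l$ defines an isometry $V$ on $\cK_0=\overline{\sum_lA\xi_l}$ which intertwines the actions of $A$. Take the direct sum of $V^*\pi(\cdot)V$ and any UCP extension of the representation of $A$ on $\cK_0^\perp$. This is some $\Pi\in{\mathcal E}$, and $\psi(I_n\otimes y)=\sum_l\langle\Pi(y)\xi_l,\xi_l\rangle>t$. This gives (\ref{low}).

We may increase $t$ beforehand so that it is rational. After subtracting a small scalar and approximating, we may take $a$ from a fixed countable dense subset of $M_n(A)_{\rm sa}$. For each of the countably many such $(n,a,t)$ with $a\not\le t1$, fix a nonzero projection $P\in M_n(B)$ with $PaP\ge tP$. The polar decomposition of a nonzero column of $P$ gives a nonzero partial isometry $v\in M_{n,1}(B)$ with $Pv=v$. Put $T(y)=v^*(I_n\otimes y)v$. If (\ref{low}) holds then $T(y)\ge v^*av\ge t\,v^*v$.
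\end{proof}

Now let $\alpha$ be an action of $G$ on $B$ by $*$-automorphisms. It induces an action on $\Omega$ with $gz=\alpha_g(z)$ for clopen $z$. Let $G_\omega$ be the stabilizer of $\omega\in\Omega$. By adding unitaries over a maximal orthogonal family, one sees that there is a largest $\alpha_g$-invariant central projection $z_g$ such that $\alpha_g$ is inner on $z_gB$. The element $g$ fixes $z_g$ pointwise, and we have $z_{g^{-1}}=z_g$, $z_gz_h\le z_{gh}$ and $hz_g=z_{hgh^{-1}}$. Hence
$$N_\omega=\{g\in G:\omega\in z_g\}$$
is a normal subgroup of $G_\omega$, and $N_{h\omega}=hN_\omega h^{-1}$. It consists of the elements which are inner near $\omega$. We call $[g,\omega]=(gN_\omega,\omega)$ an {\em arrow} from $\omega$ to $g\omega$. The arrows form a groupoid, with $[h,g\omega][g,\omega]=[hg,\omega]$.

Fix a faithful regular covariant representation, so that $B\subset B(\cH)$ and $\alpha_g=\Ad\lambda_g$ for a unitary representation $\lambda$. A {\em monomial of degree $g$} is an operator $x=\lambda_gb$ with $b\in B$. Its {\em support} is
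$$\supp x=\{[g,\omega]:\omega\in c(x^*x)\}.$$
Products and adjoints of monomials are monomials, $x^*Bx\subset B$, and
$$\supp x^*=(\supp x)^{-1},\qquad\supp(x'x)\subset(\supp x')(\supp x).$$

Part (2) of the next lemma is a form of a well known property of properly outer automorphisms, going back to Connes \cite{Con} (see \cite{Kis} and \cite[Section 7]{Ham}). We include a proof of the version we need.

\begin{lemma}\label{loc}
Let $x$ be a monomial of degree $g$, let $q_0\in B$ be a nonzero projection, and let $\eta>0$.
\begin{itemize}
\item[(1)] If $q_0\le z_g$, there is a nonzero projection $q\le q_0$ in $B$ such that $qxq$ is within $\eta$ of an operator in $qB(\cH)q$ commuting with $qBq$. If $x\in B_+$ this operator may be taken to be a nonnegative multiple of $q$.
\item[(2)] If $q_0z_g=0$, there is a nonzero projection $q\le q_0$ in $B$ with $\|qxq\|<\eta$.
\end{itemize}
Both conclusions pass to nonzero subprojections of $q$ in $B$.
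\end{lemma}

\begin{proof}
The last assertion follows by compressing.

(1)\ Let the unitary $u\in z_gB$ implement $\alpha_g$ there. Then $u^*\lambda_g$ commutes with $z_gB$, and $xq_0=b\,u^*\lambda_g$ for some $b\in z_gB$. Cut by a spectral projection of the real part of $q_0bq_0$, and then by one of the compressed imaginary part. This makes $qbq$ close to a scalar multiple of $q$. If $x\in B_+$, just use a spectral projection of $q_0xq_0$.

(2)\ Suppose that $\kappa=\inf\{\|qxq\|:0\ne q\le q_0\}>0$. Let $\delta=1/100$, and choose a nonzero projection $r\le q_0$ such that $x_1=rxr$ has norm at most $\kappa(1+\delta)$. Both $|x_1|$ and $|x_1^*|$ lie in $rBr$. They dominate $\kappa r$, since otherwise a spectral projection would contradict the definition of $\kappa$. So $u=x_1|x_1|^{-1}$ is a monomial of degree $g$ with $u^*u=uu^*=r$ and $\|x_1-\kappa u\|\le\kappa\delta$.

The automorphism $\theta=\Ad u$ of $rBr$ therefore satisfies $\|q\theta(q)\|=\|quq\|\ge1-\delta$ for all nonzero projections $q\le r$. It follows that $p\theta(p)p\ge(1-\delta)^2p$ for each projection $p\le r$. Indeed otherwise some nonzero $q\le p$ has $\|q\theta(q)\|^2\le\|q\theta(p)q\|<(1-\delta)^2$. Thus $\|p\,\theta(r-p)\|\le\sqrt{2\delta}$. Using this also for $r-p$ gives $\|p-\theta(p)\|\le2\sqrt{2\delta}$. Positive contractions lie in the closed convex hull of the projections, so $\|\theta-{\rm id}\|\le8\sqrt{2\delta}<2$.

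An automorphism at distance less than $2$ from the identity is the exponential of a $*$-derivation \cite{KR}, and derivations of $AW^*$-algebras are inner \cite{Ole}. So $\theta$ is inner. Hence there is $v\in B$ with $v^*v=r$, $vv^*=\alpha_g(r)$, and $\alpha_g(a)=vav^*$ for $a\in rBr$. In particular $z=c(r)$ is $\alpha_g$-invariant.

Choose partial isometries $e_i$ with $e_i^*e_i\le r$ whose ranges are orthogonal with supremum $z$. Adding the partial isometries $\alpha_g(e_i)ve_i^*$ gives a unitary $w\in zB$ with $we_i=\alpha_g(e_i)v$. For $a\in zB$,
$$e_i^*w^*\alpha_g(a)we_k=v^*\alpha_g(e_i^*ae_k)v=e_i^*ae_k .$$
So $\alpha_g=\Ad w$ on $zB$. Thus $r\le z_g$, a contradiction.
\end{proof}

\section{The characterization for separable $G$-spaces}\label{sep}

To a nonzero complex $G$-operator space $X$ we attach the injective $G$-$C^*$-algebra $B_X=I(\cS(X))$, where $\cS(X)$ is the Paulsen system. If $X$ is a $G$-operator system we may instead take $B_X=I(X)$. For real $X$ we put $B_X=B_{X_c}$.

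\begin{lemma}\label{corner}
$I_G(X)=I(X)$ if and only if $B_X$ is $G$-injective.
\end{lemma}

\begin{proof}
By (\ref{cx}) we may suppose that $X$ is complex, and only the case $B=I(\cS(X))$ needs proof. We have $I(X)=pBp^\perp$ for the invariant projection $p=1\oplus0$ \cite[4.4.2--4.4.3]{BLM}. So $I(X)$ is $G$-injective if $B$ is.

Conversely, let $W$ be a $G$-injective $C^*$-algebra containing $B$ as a unital $G$-subalgebra, such as $\ell^\infty(G,B)$. Let $\phi:pWp^\perp\to I(X)$ be a $G$-morphism fixing $I(X)$. By Paulsen's lemma and injectivity, $\phi$ extends to a UCP map $\Phi:W\to B$ fixing $p$. Any such extension fixes $B$ by rigidity, so is a $B$-bimodule map. Thus $\Phi(w)x=\phi(wx)$ for $w\in pWp$ and $x\in X$. An element $a\in pBp$ with $aX=0$ is zero \cite[4.4.12]{BLM}, so $\Phi$ is determined on $pWp$. Similarly it is determined on $p^\perp Wp^\perp$. Hence $\Phi$ is unique, and therefore equivariant. So $B$ is $G$-injective.
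\end{proof}

\begin{theorem}\label{main}
Let $G$ be any discrete group, and let $X$ be a nonzero separable real or complex $G$-operator space or system. Define $\Omega$, $G_\omega$ and $N_\omega$ from $B=B_X$. Then $I_G(X)=I(X)$ if and only if every nonempty open subset of $\Omega$ contains a nonempty clopen set $z$ such that
\begin{itemize}
\item[(a)] $z$ meets each orbit at most once;
\item[(b)] $\sup_{\omega\in z}\,[G_\omega:N_\omega]<\infty$;
\item[(c)] $G_\omega$ is amenable for each $\omega\in z$.
\end{itemize}
The same condition characterizes $G$-injectivity for any action of $G$ on the injective envelope $B$ of a separable complex operator system, whether or not that system is invariant.
\end{theorem}

By Lemma \ref{corner} it suffices to prove the last assertion. Call a nonempty clopen set $z$ {\em thin} if the number of arrows from $\omega$ into $z$ is bounded for $\omega\in z$. Sets satisfying (a) and (b) are thin, as are translates and nonempty clopen subsets of thin sets. Call a nonempty clopen set $z$ a {\em slice} if there are $g_1,\dots,g_n$ fixing $z$ pointwise such that, for all $\omega\in z$, the set $\{g:g\omega\in z\}$ is the disjoint union of the cosets $g_iN_\omega$. A slice satisfies (a) and (b).

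\begin{lemma}\label{slice}
Every thin set contains a slice.
\end{lemma}

\begin{proof}
Let $z$ be thin. Choose $\omega\in z$ with the largest number of arrows $[g_1,\omega],\dots,[g_n,\omega]$ into $z$. For $\nu$ in a clopen neighborhood $z'\subset z$ of $\omega$, the arrows $[g_i,\nu]$ are distinct and end in $z$. So they are all the arrows from $\nu$ into $z$. Now consider each $g_i$ in turn. If it moves a point of $z'$, shrink $z'$ to a nonempty clopen set disjoint from its image under $g_i$, and discard $g_i$. The final set is a slice.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem {\rm \ref{main}}]
Give $W=\ell^\infty(G,B)$ the action $\beta_g(f)(t)=\alpha_g(f(g^{-1}t))$, and identify $B$ with the constant functions. This action is conjugate to translation, so $W$ is $G$-injective. It suffices to find an equivariant conditional expectation $W\to B$.

Let $z$ be a slice satisfying (c), with associated elements $g_1,\dots,g_n$. Represent $zB$ faithfully on $\cK$ by a direct sum of irreducible representations $\pi$, and let $E:B(\cK)\to zB$ be a conditional expectation. On the center each $\pi$ is evaluation at some $\omega(\pi)\in z$. Choose a left invariant mean $m_\pi$ on $N_{\omega(\pi)}$, and put
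$$\Psi(f)=E\Big(\bigoplus_\pi\int\pi(f(t))\,dm_\pi(t)\Big),\qquad f\in zW .$$
This is a conditional expectation onto $zB$. If $f\in zz_hW$ then only those $\pi$ with $h\in N_{\omega(\pi)}$ contribute. Since $\alpha_h$ is inner on $z_hB$ and $\Psi$ is a bimodule map, we get $\Psi\beta_h(f)=\alpha_h\Psi(f)$ for such $f$.

Let $\Phi=\frac1n\sum_i\alpha_{g_i}\Psi\beta_{g_i}^{-1}$, and fix $g\in G$. At each $\omega\in z\cap g^{-1}z$, the element $g$ permutes the cosets $g_iN_\omega$. So $z\cap g^{-1}z$ is a finite disjoint union of clopen sets $r$, each with a permutation $\sigma$ such that $r\subset z_{h_i}$ for all $i$, where $h_i=g_{\sigma(i)}^{-1}gg_i$. For $f\in rW$,
$$\alpha_{g_{\sigma(i)}}\Psi\beta_{g_{\sigma(i)}}^{-1}\beta_g(f)=\alpha_{g_{\sigma(i)}}\Psi\beta_{h_i}\beta_{g_i}^{-1}(f)=\alpha_g\alpha_{g_i}\Psi\beta_{g_i}^{-1}(f).$$
Hence $\Phi\beta_g=\alpha_g\Phi$ on $(z\cap g^{-1}z)W$. This says that the expectations $\Phi_{z,h}=\alpha_h\Phi\beta_h^{-1}$ from $(hz)W$ onto $(hz)B$, for $h\in G$, agree on overlaps.

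Take a maximal family of slices $z$ satisfying (c) whose saturations $Gz$ are disjoint. By the hypothesis and Lemma \ref{slice}, the union of the saturations is dense. So there is a central partition of unity subordinate to the sets $hz$. Summing over it gives a unique conditional expectation $\tilde\Phi:W\to B$ with $(hz)\tilde\Phi(f)=\Phi_{z,h}((hz)f)$ for all $z$ and $h$. By uniqueness it is equivariant.
\end{proof}

For the converse, when there are no thin sets we shall construct countably many inequalities in an unknown $y\in B_+$. Any finite number of them will be solvable, and $G$-injectivity will then give a common solution. The first inequality forces $\|y\|\ge\frac12$, while the others, one for each test, force $\|y\|\le\frac37$. The following device keeps enough freedom in the solutions for the induction to continue.

A {\em scheme} $\Sigma$ consists of a finite set $S$ of labels and a finite family $(x_k)_{k\in K}$ of monomials with labels $\ell(k)\in S$. We require that for every arrow $\gamma$ there is $\sigma(\gamma)\in S$ with
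\begin{equation}\label{free}
\sigma(\gamma)\ne\ell(k)\quad\text{whenever }\gamma\in\supp x_k .
\end{equation}
The {\em range} of $\Sigma$ is the nonempty subset of $B_+$ given by
$$R(\Sigma)=\Big\{\sum_kx_k^*f_{\ell(k)}x_k\ :\ f_s\in B_+,\ \sum_{s\in S}f_s=1\Big\}.$$

\begin{lemma}\label{refine}
Suppose that $\Omega$ has no thin subset. Let $\Sigma$ be a scheme with $\|y\|\le2$ for all $y\in R(\Sigma)$, let $T$ be a test with $T(1)=p$, and let $m\ge1$. Then there are a scheme $\Sigma'$ with $R(\Sigma')\subset R(\Sigma)$, a nonzero projection $q\in B$, and monomials $w_1,\dots,w_m$ with $w_i^*pw_i=q$, such that
\begin{equation}\label{ineq}
\sum_{i=1}^mw_i^*T(y)w_i\le3q,\qquad y\in R(\Sigma').
\end{equation}
\end{lemma}

\begin{proof}
Write $T(y)=\sum_lv_l^*yv_l$. Let $d_k$ be the degree of $x_k$, and let $D=\{e\}\cup\{d_k:k\in K\}$.

\smallskip

{\em Step 1: the degrees.} Since $c(p)$ is not thin, some $\omega\in c(p)$ has more than $m|D|^4$ arrows into $c(p)$. We may therefore choose $g_1,\dots,g_m$ with $g_i\omega\in c(p)$ and with the sets $D^{-1}Dg_iN_\omega$ disjoint, since each choice excludes at most $|D|^4$ cosets. Let $L=\bigcup_iD^{-1}Dg_i$. Choose a clopen neighborhood $z$ of $\omega$ which is contained in, or disjoint from, each of the finitely many sets
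$$g_i^{-1}c(p),\qquad g_i^{-1}c(x_k^*x_k),\qquad z_h\quad(h\in L^{-1}L).$$
For $s,t\in L$, whether $sN_\nu=tN_\nu$ is then independent of $\nu\in z$. In particular
\begin{equation}\label{disj}
\text{the sets }D^{-1}Dg_iN_\nu\ (1\le i\le m)\text{ are disjoint for each }\nu\in z .
\end{equation}
Since $z\le c(\alpha_{g_i}^{-1}(p))$ for each $i$, repeated comparison gives a nonzero projection $q_0\le z$ and $u_i\in B$ with $u_i^*u_i=q_0$ and $u_iu_i^*\le\alpha_{g_i}^{-1}(p)$. We set $w_i=\lambda_{g_i}u_iq$, where the nonzero projection $q\le q_0$ will be chosen in Step 2. Then $w_i^*pw_i=q$.

Let $J_i$ be the set of triples $j=(i,k,l)$ with $g_i\omega\in c(x_k^*x_k)$, and let $J=\bigcup_iJ_i$. For such $j$ put
$$a_j=x_kv_lw_i,\qquad h_j=d_kg_i,\qquad\ell(j)=\ell(k).$$
Thus $a_j$ has degree $h_j$. For triples outside $J$ we have $x_kv_lw_i=0$, by the choice of $z$. So if $y=\sum_kx_k^*f_{\ell(k)}x_k$ then
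\begin{equation}\label{exp}
w_i^*T(y)w_i=\sum_{j\in J_i}a_j^*f_{\ell(j)}a_j .
\end{equation}
If $J$ is empty we may take $\Sigma'=\Sigma$ and $q=q_0$, so suppose that it is not. Write $j\sim j'$ if $[h_j,\nu]=[h_{j'},\nu]$ for one, equivalently every, $\nu\in z$. By (\ref{disj}) each equivalence class lies in a single $J_i$.

\smallskip

{\em Step 2: the projection.} Let $\delta=1/(8|J|)$ and $\psi(t)=t(\delta+t)^{-1/2}$. Let $a$ be the row $[a_j]_{j\in J}$, and let $\Gamma=a^*a$. The norm of $\Gamma$ has a bound independent of $q$. So by polynomial approximation of $\psi$ there is $\eta\in(0,\delta]$, independent of $q$, such that for all contractions $\Delta$,
\begin{equation}\label{comm}
\|\Gamma\Delta-\Delta\Gamma\|\le2|J|\eta\quad\Longrightarrow\quad\|\psi(\Gamma)\Delta\psi(\Gamma)-\psi(\Gamma)^2\Delta\|\le\delta .
\end{equation}
Apply Lemma \ref{loc} successively to the entries of $\Gamma$, starting from $q_0$. We obtain $q$, and operators $C_{jj'}\in qB(\cH)q$ commuting with $qBq$, such that
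$$\|a_j^*a_{j'}-C_{jj'}\|\le\eta,\qquad C_{jj'}=0\ \text{ if }j\not\sim j',\qquad C_{jj}=t_jq\ \text{ with }t_j\ge0 .$$
Note that $aa^*=\sum_ja_ja_j^*\in B$. Define
$$b_j=(\delta+aa^*)^{-1/2}a_j\quad(j\in J),\qquad b_0=\delta^{1/2}(\delta+aa^*)^{-1/2},$$
and put $J^+=J\cup\{0\}$. Then $b_j=b_jq$ is a monomial of degree $h_j$ for $j\in J$, while $b_0\in B$, and $\sum_{j\in J^+}b_jb_j^*=1$.

Suppose that $F=(F_j)_{j\in J^+}$ is a family of contractions in $B$ with $F_j=F_{j'}$ whenever $j\sim j'$. Put $\rho(F)=\sum_{j\in J^+}b_jF_jb_j^*\in B$. We claim that
\begin{equation}\label{est}
\|a_j^*\rho(F)a_j-t_j\,qF_jq\|\le4\delta,\qquad j\in J .
\end{equation}
Indeed $\Delta={\rm diag}(qF_jq)_{j\in J}$ commutes with the matrix $C$, so (\ref{comm}) applies. We have
$$a^*\rho(F)a=\psi(\Gamma)\Delta\psi(\Gamma)+a^*b_0F_0b_0a .$$
Also $\|b_0a\|^2\le\delta$ and $\|\psi(\Gamma)^2-\Gamma\|\le\delta$. So $\|a^*\rho(F)a-\Gamma\Delta\|\le3\delta$, and (\ref{est}) follows on taking diagonal entries.

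\smallskip

{\em Step 3: the new scheme.} Let $S'$ be the set of maps $\tau:J^+\to S$ which are constant on the equivalence classes in $J$, and for which $\{j\in J:\tau(j)=\ell(j)\}$ is contained in a single $J_i$. For each $(k,j,\tau)\in K\times J^+\times S'$ with $\tau(j)=\ell(k)$, we put into $\Sigma'$ the monomial $b_j^*x_k$ with label $\tau$.

To verify (\ref{free}) for $\Sigma'$, fix an arrow $\gamma$ and write $\gamma^{-1}=[t,\nu]$. We need $\tau\in S'$ such that $\tau(j)\ne\ell(k)$ whenever $\gamma\in\supp(b_j^*x_k)$. If $\gamma\in\supp(b_j^*x_k)$ with $j\in J_i$, then
\begin{equation}\label{act}
\nu\in z\quad\text{and}\quad[h_j,\nu]\gamma\in\supp x_k .
\end{equation}
This gives $t\in d_k^{-1}h_jN_\nu\subset D^{-1}Dg_iN_\nu$. By (\ref{disj}) at most one $i$ occurs in this way. Call it $i_0$, if it exists. Define $\tau(0)=\sigma(\gamma)$, and for $j\in J_i$ define
$$\tau(j)=\begin{cases}\sigma([h_j,\nu]\gamma)&\text{if }i=i_0,\\ \sigma([h_j,\omega][g_i,\omega]^{-1})&\text{otherwise.}\end{cases}$$
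This map is constant on equivalence classes. In the second case, if $j=(i,k,l)$, the arrow displayed is $[d_k,g_i\omega]$. It lies in $\supp x_k$ by the definition of $J_i$, so $\tau(j)\ne\ell(j)$. Thus $\tau\in S'$. The required property follows from (\ref{free}) for $\Sigma$, using (\ref{act}) when $j\in J$, and $\supp(b_0x_k)\subset\supp x_k$ when $j=0$. So $\Sigma'$ is a scheme.

Let $y\in R(\Sigma')$ correspond to a family $(f'_\tau)_{\tau\in S'}$. For $s\in S$ and $j\in J^+$ put
$$F^s_j=\sum_{\tau:\,\tau(j)=s}f'_\tau,\qquad f_s=\rho(F^s).$$
Then $f_s\ge0$, $\sum_sf_s=1$, and $y=\sum_kx_k^*f_{\ell(k)}x_k$. Hence $R(\Sigma')\subset R(\Sigma)$.

\smallskip

{\em Step 4: the inequality.} Let $\mu_i(\tau)$ be the sum of the $t_j$ over those $j\in J_i$ with $\tau(j)=\ell(j)$. Each $F^s$ is constant on equivalence classes, so (\ref{exp}) and (\ref{est}) give
$$\Big\|w_i^*T(y)w_i-\sum_{\tau\in S'}\mu_i(\tau)\,qf'_\tau q\Big\|\le4\delta|J_i| .$$
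Apply this first to a family with one $f'_\tau$ equal to $1$. Since $\|y\|\le2$, we get $\mu_i(\tau)\le2+4\delta|J|=\frac52$. By the definition of $S'$, for each $\tau$ at most one $\mu_i(\tau)$ is nonzero. So for a general family, summing over $i$ gives $\|\sum_iw_i^*T(y)w_i\|\le\frac52+\frac12$. The sum lies in $qBq$, so this is (\ref{ineq}).
\end{proof}

\begin{proof}[Proof of necessity in Theorem {\rm \ref{main}}]
Let $B$ be $G$-injective, so that there is an equivariant conditional expectation from the algebra $W$ in the proof of sufficiency onto $B$. It maps the scalar functions $\ell^\infty(G)$ into the center. Evaluating at $\omega$ gives a $G_\omega$-invariant mean on $G$. So every $G_\omega$ is amenable. By Lemma \ref{slice} it remains to show that every nonempty open set contains a thin set.

Suppose that some nonempty open set $O$ does not. Then neither does the invariant clopen set $z=\overline{GO}$. The algebra $zB$ is $G$-injective. It also satisfies the conclusion of Lemma \ref{tests}, since $T(y)\ge tT(1)$ with $y\in zB$ and $t>0$ forces $T(1)\le z$. Replacing $B$ by $zB$, we may suppose that there are no thin sets. List the tests from Lemma \ref{tests} as $T_1,T_2,\dots$.

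Since $\Omega$ is not thin, there is $g$ with $r=1-z_g\ne0$. The monomials $r$ and $r\lambda_g^*$ have disjoint supports, so with labels $1$ and $2$ they form a scheme $\Sigma_0$. An element of $R(\Sigma_0)$ has the form $y=rf_1+\alpha_g(rf_2)$ with $f_1+f_2=1$, and so satisfies
\begin{equation}\label{first}
0\le y\le2,\qquad y+\lambda_g^*y\lambda_g\ge r .
\end{equation}
Obtain $\Sigma_n$ from $\Sigma_{n-1}$ by Lemma \ref{refine}, with $T=T_n$ and $m=7$. Choose $y_n\in R(\Sigma_n)$, and let $y_\infty\in B(\cH)$ be a weak* cluster point. The ranges decrease, so $y_\infty$ satisfies (\ref{first}), and satisfies the inequality in (\ref{ineq}) from every stage. Here the tests act on $B(\cH)$ by their defining formulas.

By $G$-injectivity there is a conditional expectation $E:B(\cH)\to B$ which is equivariant for $\Ad\lambda$. Then $E(x^*\cdot x)=x^*E(\cdot)x$ for every monomial $x$. So $y=E(y_\infty)\in B_+$ satisfies the same inequalities. By (\ref{first}), $\|y\|\ge\frac12$. Fix $t$ with $\frac37<t<\frac12$, and choose $n$ with $T_n(y)\ge tT_n(1)$. The inequality from stage $n$ gives $7tq\le3q$ for a nonzero projection $q$. This is a contradiction.
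\end{proof}

{\bf Remarks.} 1)\ Separability was not used for sufficiency, but it cannot be dropped from necessity. An injective von Neumann algebra is $G$-injective for every action of an amenable group, by weak* averaging. An outer action of $\Zdb$ on the hyperfinite ${\rm II}_1$ factor thus satisfies (\ref{eq}) and violates (b).

\smallskip

2)\ We do not have an analogue of Theorem \ref{main} for nondiscrete groups. Nor have we determined the subgroups for which the property in Theorem \ref{grp} (3) holds when $G/H$ has no invariant measure.

\section{Simple and commutative algebras}\label{cons}

\begin{corollary}\label{erg}
Let $G$ act on the injective envelope $B$ of a separable complex operator system, with no invariant central projections other than $0$ and $1$. Then $B$ is $G$-injective if and only if it has a minimal central projection $z$ whose stabilizer is amenable and has finite image in ${\rm Out}(zB)$.
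\end{corollary}

\begin{proof}
Every nonempty invariant open subset of $\Omega$ is dense, since its closure is clopen. If a clopen set satisfies (a) of Theorem \ref{main}, then disjoint subsets of it have disjoint saturations. So it is a single point, and (b) and (c) become the stated conditions. Conversely, the orbit of an isolated point is dense, so its points provide the sets required in the theorem.
\end{proof}

For example, let $G$ act topologically transitively on a compact metrizable space $K$. Then $I_G(C(K))=I(C(K))$ if and only if $K$ has an isolated point with amenable stabilizer. Indeed the projections of $I(C(K))$ are the regular open subsets of $K$. For countable $G$ this should be compared with \cite{KM}.

\begin{corollary}\label{simple}
Let a discrete group $G$ act by $*$-automorphisms on a separable simple unital real or complex $C^*$-algebra $A$. Then $I_G(A)=I(A)$ if and only if $G$ is amenable and its image in ${\rm Out}(A)$ is finite.
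\end{corollary}

\begin{proof}
Suppose that $A$ is complex. Then $I(A)$ is simple by essentiality, so its center is trivial. By \cite{SW1}, an automorphism of a simple unital $C^*$-algebra is inner if and only if its extension to the injective envelope is inner. Now apply Corollary \ref{erg}.

If $A$ is real, its center is $\Rdb$ or $\Cdb$. In the first case $A_c$ is simple. If a unitary $u\in A_c$ implements an automorphism of $A$ then so does its conjugate, which therefore equals $\zeta u$ for some $\zeta\in\Tdb$. Thus $\zeta^{1/2}u\in A$, and the automorphism is inner on $A$. So the result follows from (\ref{cx}).

In the second case $A$ is a complex $C^*$-algebra, on which a subgroup $H$ of index at most $2$ acts complex linearly. We have $I_G(A)=I_H(A)$ by Theorem \ref{grp}. The real and complex envelopes of a complex $H$-operator space coincide \cite[Corollary 4.13]{BCK}. So the complex case applies to $H$, and the stated conditions hold for $H$ exactly when they hold for $G$.
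\end{proof}

{\bf Remarks.} 1)\ The monotone complete crossed product of $I(A)$ by $G$ is injective if and only if $I(A)$ is $G$-injective \cite[Section 3]{Ham}. So for complex $A$ as in Corollary \ref{simple}, it is never injective for an outer action of an infinite group. This includes the shift action of $\Zdb$ on the CAR algebra.

\smallskip

2)\ The algebra $I_G(\Cdb)$ is $C(\partial_FG)$, where the Furstenberg boundary $\partial_FG$ is a minimal $G$-space \cite{KK}. If $G$ is not amenable, this algebra is not the injective envelope of any separable operator system. Otherwise $\partial_FG$ would have an isolated point with amenable stabilizer, by Corollary \ref{erg}, and by minimality this stabilizer would have finite index.

\end{document}
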